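\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of absolute continuity]{Ornstein--Uhlenbeck processes with monotone drifts: a short proof of absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ornstein--Uhlenbeck process, maximal monotone drift, Yosida approximation, pseudo-weak solution, Girsanov theorem.}
\subjclass{Primary 60H15; Secondary 60H10, 47H05.}

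\begin{abstract}
Gordina, R\"ockner and Teplyaev constructed pseudo-weak solutions for Ornstein--Uhlenbeck equations in a Hilbert space with a time-dependent maximal monotone drift bounded on balls. They showed that these solutions have continuous paths and that their laws are absolutely continuous with respect to the Ornstein--Uhlenbeck law. We give a short proof under the same assumptions. The approximating processes converge path by path, and one Girsanov transform with a bounded drift gives an inequality between laws which survives the limit. The argument also shows that the solution is unique and that the densities are uniformly integrable over bounded sets of initial conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stochastic differential equation
\begin{equation}\label{e.sde}
dX_t=\big(AX_t+F(t,X_t)\big)\,dt+\sigma\,dW_t,\qquad X_0=x,
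\end{equation}
in a real separable Hilbert space $H\neq\{0\}$. The noise $W$ is a cylindrical Wiener process, and $F(t,\cdot)$ is an $m$-dissipative map. It may be multi-valued and may grow arbitrarily fast. Section~\ref{ss.setting} lists the hypotheses.

M.~Gordina, M.~R\"ockner and A.~Teplyaev \cite{GRT} replace $F$ by its Yosida approximations $F_\alpha$ and define \textbf{pseudo-weak solutions} as limit points, in a weak sense, of the resulting processes $X_\alpha$. Their main result is that such solutions exist, have continuous paths, and have laws absolutely continuous with respect to the law of the process with $F=0$; see \cite[Theorems 2.9 and 2.10]{GRT}. Our goal is a simpler proof of this result.

The starting point is that the assumptions force the domain of $F$ to be dense. Since $F_\alpha$ is continuous, the bound assumed for the drift on its domain then holds for $F_\alpha$ on whole balls. Once this is known, dissipativity shows that $X_\alpha$ is a Cauchy family in $C([0,T];H)$ for almost every realization of the noise. This settles existence, uniqueness and continuity together. Absolute continuity comes from the inequality
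\[
\PP(X_\alpha\in B)\leqslant \varepsilon+C_\varepsilon\,\QQ_x(B)^{1/2},
\]
where $\QQ_x$ is the Ornstein--Uhlenbeck law, $\varepsilon>0$ is arbitrary, and $C_\varepsilon$ does not depend on $\alpha$.

The only earlier proof known to us is that of \cite{GRT}. It obtains a solution by weak compactness. It then proves uniform integrability of the approximating Girsanov densities using stopping times and joint uniqueness in law, extracts a limit by the Dunford--Pettis theorem, identifies the law on a separating class of functions, and recovers path continuity from Kuratowski's theorem. None of these steps is needed here. We also do without a second family of approximating equations for $A$, and without the analysis of a special class of test functions. Uniform integrability is now a consequence of the main inequality. It holds uniformly over balls of initial conditions, as anticipated in \cite[Remark 2.11]{GRT}.

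The tools we combine are classical. The Cauchy estimate for Yosida approximations goes back to Y.~K\=omura and T.~Kato \cite{Komura,Kato}; see \cite[Chapter III]{Brezis}, and \cite[Section 7.2]{DZ} for dissipative equations with additive noise. We reprove the few lines we need. Truncating a drift before applying Girsanov's theorem is a standard device, found in R.~Liptser and A.~Shiryaev \cite[Chapter 7]{LS} and, in infinite dimensions, in the work of B.~Ferrario \cite{Ferrario08,Ferrario10} and of J.~Mattingly and T.~Suidan \cite{MS}. From \cite{GRT} we take the \emph{a priori} bound \eqref{e.bound}, which we also reprove, and the idea of pairing a second moment estimate with a localization independent of $\alpha$.

\section{Setting and main results}

\subsection{Assumptions and notation}\label{ss.setting}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and norm of $H$, and $\|\cdot\|$ and $\|\cdot\|_{HS}$ for the operator and Hilbert--Schmidt norms. The process $W$ is defined on $(\Omega,\mathcal F,\mathcal F_t,\PP)$, whose filtration is complete and right-continuous. The four assumptions below are those of \cite{GRT}.

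\begin{as}\label{A1}
$A$ is the generator of a $C_0$-semigroup $e^{tA}$, and $\langle Ay,y\rangle\leqslant-\beta|y|^2$ on the domain of $A$, where $\beta>0$.
\end{as}

\begin{as}\label{A2}
The operator $\sigma$ is bounded, self-adjoint and positive, with a bounded inverse. There is $\varepsilon>0$ such that $\int_0^T t^{-\varepsilon}\|e^{tA}\sigma\|_{HS}^2\,dt<\infty$ for every $T>0$.
\end{as}

We set
\[
w(t):=\int_0^t e^{(t-s)A}\sigma\,dW_s,\qquad w^*(t):=\sup_{s\leqslant t}|w(s)|,\qquad U^x(t):=e^{tA}x+w(t).
\]
Here $w$ is taken with continuous paths, as Assumption~\ref{A2} allows \cite[Section 5.3]{DZ}. The Ornstein--Uhlenbeck process $U^x$ is denoted by $W_{x,A,\sigma}$ in \cite{GRT}.

\begin{as}\label{A3}
The multi-valued maps $F(t,\cdot)$, $t\geqslant0$, have a common non-empty Borel domain $D_F\subset H$ and are $m$-dissipative. This means that
\[
\langle z-z',y-y'\rangle\leqslant0\qquad\text{whenever } z\in F(t,y),\ z'\in F(t,y'),
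\]
and that $I-\alpha F(t,\cdot)$ has range $H$ for every $\alpha>0$. For each $x\in D_F$ we have $U^x(t)\in D_F$ $(dt\times\PP)$-almost everywhere.
\end{as}

\begin{as}\label{A4}
Let $F_0(t,y)$ be the element of $F(t,y)$ of least norm. Then for every $r>0$
\[
a(r):=\sup\big\{|F_0(t,y)|:\ t\geqslant0,\ y\in D_F,\ |y|<r\big\}<\infty .
\]
\end{as}

With $a(0):=0$, the function $a$ is non-decreasing on $[0,\infty)$. The Yosida approximations are
\[
F_\alpha(t,\cdot):=\frac1\alpha\Big(\big(I-\alpha F(t,\cdot)\big)^{-1}-I\Big),\qquad\alpha>0 .
\]
By \cite[Proposition 2.6]{Brezis} they are single-valued, dissipative and $(2/\alpha)$-Lipschitz on $H$, and
\begin{align}
&F_\alpha(t,y)\in F\big(t,\,y+\alpha F_\alpha(t,y)\big), && y\in H,\label{e.graph}\\
&|F_\alpha(t,y)|\leqslant|F_0(t,y)|, && y\in D_F.\label{e.min}
\end{align}
As in \cite{GRT}, each $F_\alpha$ is understood to be jointly Borel measurable, so that the equations below make sense.

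\subsection{Pseudo-weak solutions and their laws}

For $x\in H$ and $\alpha>0$, Picard iteration gives a unique continuous adapted solution $X_\alpha=X^x_\alpha$ of
\begin{equation}\label{e.approx}
X_\alpha(t)=U^x(t)+\int_0^t e^{(t-s)A}f_\alpha(s)\,ds,\qquad f_\alpha(s):=F_\alpha\big(s,X_\alpha(s)\big).
\end{equation}
We put $Z_\alpha:=X_\alpha-w$.

Let $\psi_0:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with $\psi_0(0)=0$. Define $\psi(y):=\psi_0(|y|)\,y/|y|$ for $y\neq0$, and $\psi(0):=0$. The map $\psi:H\to H$ is continuous and injective. The default choice in \cite{GRT} is the bounded map $\psi(y)=y/(1+|y|)$.

\begin{df}[\cite{GRT}]
A sequence of measurable processes $Y_n$ converges \emph{pseudo-weakly} to $Y$ if $\psi(Y_n)\to\psi(Y)$ weakly in $L^2(S,dt\times\PP;H)$ for every set $S\subset[0,\infty)\times\Omega$ of finite measure. A \emph{pseudo-weak solution} of \eqref{e.sde} is an adapted process that is the pseudo-weak limit of $X_{\alpha_n}$ for some sequence $\alpha_n\to0$.
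\end{df}

The definition does not distinguish processes that agree $(dt\times\PP)$-almost everywhere, so statements about paths refer to a suitable representative. Assumptions~\ref{A1}--\ref{A4} are in force from now on.

\begin{thm}[Existence, uniqueness and continuity]\label{t.exist}
Let $x\in H$. Almost surely, $X^x_\alpha$ converges as $\alpha\to0$, uniformly on bounded time intervals, to a continuous adapted process $X^x$, and for all $t\geqslant0$
\begin{equation}\label{e.bound}
|X^x(t)|\leqslant e^{-\beta t}|x|+\int_0^t e^{-\beta(t-s)}a(|w(s)|)\,ds+|w(t)| .
\end{equation}
For bounded $\psi$, the process $X^x$ is a pseudo-weak solution and $X^x-w$ is the pseudo-weak limit of $Z_\alpha$. For any $\psi$, every pseudo-weak solution equals $X^x$ $(dt\times\PP)$-almost everywhere.
\end{thm}

\begin{cor}[Pathwise $\varphi$-estimates]\label{c.phi}
Let $\varphi:[0,\infty)\to[0,\infty)$ be convex and non-decreasing. Almost surely, for all $t\geqslant0$,
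\[
\varphi\big(|X^x(t)|^2\big)\leqslant\frac{e^{-\beta t}}2\,\varphi\big(4|x|^2\big)+\frac12\,\varphi\big(4|w(t)|^2\big)+\frac{1-e^{-\beta t}}2\,\varphi\Big(\frac{4\,a(w^*(t))^2}{\beta^2}\Big).
\]
\end{cor}

Since $1-e^{-\beta t}\leqslant\beta t$, this gives \cite[Theorem 2.8]{GRT} with two constants corrected. The last two factors $4$ are printed there as $2$, and Remark~\ref{r.four} shows that neither can be $2$.

To state the main theorem, fix $T,R>0$ and define for $r>0$
\begin{equation}\label{e.const}
m(r):=a\Big(R+r+\frac{a(r)}\beta\Big),\qquad \kappa(r):=\exp\Big(\frac T2\,\|\sigma^{-1}\|^2\,m(r)^2\Big).
\end{equation}
Let $\mathcal X$ be either $C([0,T];H)$ or $L^2([0,T];H)$, and let $\QQ_x$ be the law of $U^x$ on $\mathcal X$.

\begin{thm}[Absolute continuity]\label{t.ac}
For $|x|\leqslant R$, $r>0$ and every Borel set $B\subset\mathcal X$,
\begin{equation}\label{e.main}
\PP(X^x\in B)\leqslant\PP\big(w^*(T)>r\big)+\kappa(r)\,\QQ_x(B)^{1/2}.
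\end{equation}
Consequently, for every $x\in H$ the law of the pseudo-weak solution on $\mathcal X$ has a density $\rho^x$ with respect to $\QQ_x$.
\end{thm}

\begin{cor}[Uniform integrability]\label{c.ui}
Set $\Psi(0):=0$ and, for $y>0$,
\[
p(y):=\inf_{r>0}\Big\{\PP\big(w^*(T)>r\big)+\kappa(r)\,y^{-1/2}\Big\},\qquad\Psi(y):=p(y)^{-1/2}.
\]
Then $\Psi$ is non-decreasing and unbounded, and
\[
\sup_{|x|\leqslant R}\int_{\mathcal X}\rho^x\,\Psi(\rho^x)\,d\QQ_x\leqslant2 .
\]
\end{cor}

Section~\ref{s.prelim} contains two lemmas. Theorem~\ref{t.exist} and Corollary~\ref{c.phi} are proved in Section~\ref{s.path}, and Theorem~\ref{t.ac} and Corollary~\ref{c.ui} in Section~\ref{s.laws}. Example~\ref{ex.poly} treats drifts of polynomial growth.

\section{Preliminaries: Yosida approximations and mild solutions}\label{s.prelim}

\subsection{A bound for $F_\alpha$ on balls}

We use the fact that a Gaussian measure on $H$ with injective covariance gives positive mass to every non-empty open set \cite[Theorem 3.6.1]{Bogachev}.

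\begin{lem}\label{l.ball}
If $r>0$ and $|y|\leqslant r$, then $|F_\alpha(t,y)|\leqslant a(r)$ for all $\alpha>0$ and $t\geqslant0$. Moreover, almost surely $w(s)\neq0$ for almost every $s$.
\end{lem}

\begin{proof}
For $s>0$ and $h\neq0$ the Gaussian variable $\langle w(s),h\rangle$ has variance $\int_0^s|\sigma e^{\tau A^*}h|^2\,d\tau$. This is positive, because the integrand is continuous and $\sigma h\neq0$. In particular $\PP(w(s)=0)=0$, and Fubini's theorem gives the second claim.

By Assumption~\ref{A3} there are $x_0\in D_F$ and $s>0$ with $U^{x_0}(s)\in D_F$ almost surely. We have just seen that $U^{x_0}(s)$ has injective covariance, so $D_F$ is dense in $H$. By \eqref{e.min}, the continuous function $|F_\alpha(t,\cdot)|$ is at most $a(r)$ on $D_F\cap\{|y|<r\}$. The closure of this set is $\{|y|\leqslant r\}$.
\end{proof}

\begin{rem}
It follows that $D_F=H$, since $|F_\alpha(t,y)|\to\infty$ as $\alpha\to0$ whenever $y\notin D_F$ \cite[Proposition 2.6]{Brezis}. We will not use this.
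\end{rem}

\subsection{The energy inequality}

The next lemma is standard.

\begin{lem}\label{l.energy}
Let $f:[0,\infty)\to H$ be measurable and locally bounded, let $u_0\in H$, and let $u(t)=e^{tA}u_0+\int_0^te^{(t-s)A}f(s)\,ds$. Then
\[
e^{2\beta t}|u(t)|^2\leqslant|u_0|^2+2\int_0^te^{2\beta s}\langle f(s),u(s)\rangle\,ds .
\]
\end{lem}

\begin{proof}
The contractions $P_n:=(I-A/n)^{-1}$ commute with $e^{tA}$ and tend strongly to $I$, and $AP_n$ is bounded. Hence $u_n:=P_nu$ is locally absolutely continuous, with $u_n'=Au_n+P_nf$ almost everywhere. Assumption~\ref{A1} gives
\[
\frac d{dt}\big(e^{2\beta t}|u_n|^2\big)\leqslant2e^{2\beta t}\langle P_nf,u_n\rangle .
\]
Integrate, and let $n\to\infty$ by dominated convergence.
\end{proof}

\section{Almost sure estimates and convergence of $X_\alpha$}\label{s.path}

In this section we discard the null set from Lemma~\ref{l.ball} and work with one path of $w$ at a time.

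\subsection{Two consequences of dissipativity}

\begin{prop}\label{p.path}
For all $\alpha>0$ and $t\geqslant0$,
\begin{equation}\label{e.Z}
|Z_\alpha(t)|\leqslant e^{-\beta t}|x|+\int_0^te^{-\beta(t-s)}a(|w(s)|)\,ds .
\end{equation}
If $|x|\leqslant R$ and $w^*(T)\leqslant r$, then for all $\alpha,\gamma>0$ and $t\leqslant T$,
\begin{equation}\label{e.cauchy}
|f_\alpha(t)|\leqslant m(r)\qquad\text{and}\qquad|X_\alpha(t)-X_\gamma(t)|^2\leqslant\frac{\alpha+\gamma}\beta\,m(r)^2 .
\end{equation}
\end{prop}

\begin{proof}
By dissipativity of $F_\alpha$ and Lemma~\ref{l.ball}, for almost every $s$,
\[
\langle f_\alpha(s),Z_\alpha(s)\rangle\leqslant\langle F_\alpha(s,w(s)),Z_\alpha(s)\rangle\leqslant a(|w(s)|)\,|Z_\alpha(s)| .
\]
Put $v(t):=e^{\beta t}|Z_\alpha(t)|$ and $b(t):=e^{\beta t}a(|w(t)|)$. For any $\delta>0$, Lemma~\ref{l.energy} gives
\[
v(t)^2\leqslant V(t):=\delta+|x|^2+2\int_0^tb(s)v(s)\,ds .
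\]
Thus $(\sqrt V)'=bv/\sqrt V\leqslant b$ almost everywhere, and $v(t)\leqslant\sqrt{\delta+|x|^2}+\int_0^tb(s)\,ds$. Letting $\delta\to0$ proves \eqref{e.Z}.

Now let $|x|\leqslant R$ and $w^*(T)\leqslant r$. By \eqref{e.Z} we have $|X_\alpha|\leqslant R+r+a(r)/\beta$ on $[0,T]$, so $|f_\alpha|\leqslant m(r)$ there by Lemma~\ref{l.ball}.

Finally, put $u:=X_\alpha-X_\gamma$. By \eqref{e.graph} and dissipativity of $F$ we have $\langle f_\alpha-f_\gamma,\,u+\alpha f_\alpha-\gamma f_\gamma\rangle\leqslant0$. Therefore, on $[0,T]$,
\[
\langle f_\alpha-f_\gamma,u\rangle\leqslant(\alpha+\gamma)\langle f_\alpha,f_\gamma\rangle-\alpha|f_\alpha|^2-\gamma|f_\gamma|^2\leqslant(\alpha+\gamma)\,m(r)^2 .
\]
Lemma~\ref{l.energy}, applied with $u_0=0$ and $f=f_\alpha-f_\gamma$, completes the proof of \eqref{e.cauchy}.
\end{proof}

\subsection{Proofs of Theorem~\ref{t.exist} and Corollary~\ref{c.phi}}

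\begin{proof}[Proof of Theorem~\ref{t.exist}]
For each $T$ we have $w^*(T)<\infty$, so by \eqref{e.cauchy} the family $X_\alpha$ is Cauchy in $C([0,T];H)$ as $\alpha\to0$. Its limit $X^x$ is continuous and adapted, and \eqref{e.Z} gives \eqref{e.bound}.

If $\psi$ is bounded, dominated convergence shows that $\psi(X_\alpha)\to\psi(X^x)$ and $\psi(Z_\alpha)\to\psi(X^x-w)$ in the norm of $L^2(S;H)$, for every $S$ of finite measure. So both limits are pseudo-weak limits.

For arbitrary $\psi$, we still have $\psi(X_\alpha)\to\psi(X^x)$ in $L^2(S;H)$ when $S=[0,T]\times\{w^*(T)\leqslant r\}$, because the $X_\alpha$ are uniformly bounded on this set. Any pseudo-weak solution $Y$ therefore satisfies $\psi(Y)=\psi(X^x)$ almost everywhere on $S$. Countably many such sets cover $[0,\infty)\times\Omega$ and $\psi$ is injective, so $Y=X^x$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.phi}]
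By \eqref{e.bound},
\[
|X^x(t)|\leqslant\frac{e^{-\beta t}}2\cdot2|x|+\frac12\cdot2|w(t)|+\frac{1-e^{-\beta t}}2\cdot\frac{2a(w^*(t))}\beta .
\]
The three weights sum to $1$, and $s\mapsto\varphi(s^2)$ is convex and non-decreasing on $[0,\infty)$.
\end{proof}

\begin{rem}[On the constants]\label{r.four}
The bound for $\varphi(|X^x(t)|^2)$ printed in \cite[Theorem 2.8]{GRT} is
\[
\frac{e^{-\beta t}}2\,\varphi\big(4|x|^2\big)+\frac12\,\varphi\big(c_1|w(t)|^2\big)+\frac{\beta t}2\,\varphi\Big(\frac{c_2\,a(w^*(t))^2}{\beta^2}\Big)
\]
with $c_1=c_2=2$. To see that both constants must be changed, take $H=\mathbb R$, $A=-1$ and $\beta=\sigma=1$.

First let $c_1=2$, with $c_2$ arbitrary, and take $F=0$, $x=1$, $\varphi(u)=1+u$ and $t>0$. Then $\varphi(|X^x(t)|^2)$ minus the bound equals $2e^{-t}w(t)$ plus a non-random number. This is positive with positive probability.

Next let $c_1\leqslant4$ and $c_2=2$, and take $F\equiv2$, $x=0$, $\varphi(u)=e^u$ and $t=\log10$. Then $X^x(t)=1.8+w(t)$. On the event $\{1.2\leqslant w(t)\leqslant1.4\}$ we have $\varphi(|X^x(t)|^2)\geqslant e^9$, while the bound is less than $2e^8$.
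\end{rem}

\section{Absolute continuity and integrability of the densities}\label{s.laws}

\subsection{A Girsanov transform and proof of Theorem~\ref{t.ac}}

We need Girsanov's theorem only for a bounded predictable $H$-valued process $h$; see \cite[Theorem 10.14 and Proposition 10.17]{DZ}. In this case
\[
\mathcal E(h):=\exp\Big(-\int_0^T\langle h(s),dW_s\rangle-\frac12\int_0^T|h(s)|^2\,ds\Big)
\]
has mean $1$, and $\widetilde W_t:=W_t+\int_0^th(s)\,ds$ is a cylindrical Wiener process on $[0,T]$ under the measure $\mathcal E(h)\,d\PP$.

\begin{proof}[Proof of Theorem~\ref{t.ac}]
Fix $\alpha>0$ and $r>0$, and define
\[
h:=\sigma^{-1}f_\alpha\,\one_{\{|f_\alpha|\leqslant m(r)\}},\qquad Y(t):=U^x(t)+\int_0^te^{(t-s)A}\sigma h(s)\,ds .
\]
The process $h$ is predictable and bounded by $\|\sigma^{-1}\|\,m(r)$. On the event $\{w^*(T)\leqslant r\}$ we have $Y=X_\alpha$ on $[0,T]$, by \eqref{e.approx} and \eqref{e.cauchy}.

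Since $Y(t)=e^{tA}x+\int_0^te^{(t-s)A}\sigma\,d\widetilde W_s$, the law of $Y$ under $\mathcal E(h)\,d\PP$ is $\QQ_x$. Also,
\[
\mathcal E(h)^{-1}=\mathcal E(-h)\exp\Big(\int_0^T|h(s)|^2\,ds\Big)\leqslant\kappa(r)^2\,\mathcal E(-h).
\]
The Cauchy--Schwarz inequality now gives
\[
\PP(Y\in B)\leqslant\big(\EE\,\mathcal E(h)^{-1}\big)^{1/2}\big(\EE\,[\mathcal E(h)\one_B(Y)]\big)^{1/2}\leqslant\kappa(r)\,\QQ_x(B)^{1/2}.
\]
As $\PP(X_\alpha\in B)\leqslant\PP(w^*(T)>r)+\PP(Y\in B)$, this proves \eqref{e.main} with $X_\alpha$ in place of $X^x$.

By Theorem~\ref{t.exist}, $X_{1/n}\to X^x$ in $\mathcal X$ almost surely. For open $B$, Fatou's lemma gives $\PP(X^x\in B)\leqslant\liminf_n\PP(X_{1/n}\in B)$, so \eqref{e.main} holds for open sets. It extends to Borel sets by outer regularity of $\QQ_x$. If $\QQ_x(B)=0$, letting $r\to\infty$ in \eqref{e.main} yields $\PP(X^x\in B)=0$. Since $R$ is arbitrary, this applies to every $x\in H$.
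\end{proof}

\subsection{Proof of Corollary~\ref{c.ui} and an example}

\begin{proof}[Proof of Corollary~\ref{c.ui}]
The function $p$ is non-increasing, and $p(y)\geqslant y^{-1/2}>0$. For each $r$ we have $\limsup_{y\to\infty}p(y)\leqslant\PP(w^*(T)>r)$, so $p(y)\to0$. Hence $\Psi$ is finite, non-decreasing and unbounded.

Let $|x|\leqslant R$ and $\xi:=\rho^x(X^x)$. Markov's inequality gives $\QQ_x(\rho^x\geqslant y)\leqslant1/y$, so \eqref{e.main} with $B=\{\rho^x\geqslant y\}$ shows that $\PP(\xi\geqslant y)\leqslant p(y)$. For $s>0$, the set $\{\Psi>s\}$ is an increasing union of half-lines $[y_k,\infty)$ with $p(y_k)<s^{-2}$. Thus $\PP(\Psi(\xi)>s)\leqslant s^{-2}$, and
\[
\int_{\mathcal X}\rho^x\,\Psi(\rho^x)\,d\QQ_x=\EE\,\Psi(\xi)\leqslant\int_0^\infty\min\{1,s^{-2}\}\,ds=2 .\qedhere
\]
\end{proof}

\begin{ex}[Polynomial growth]\label{ex.poly}
Suppose $a(r)\leqslant c(1+r)^q$ for some $c>0$ and $q\geqslant1$. Then for $0<\delta<1/q^2$,
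\begin{equation}\label{e.poly}
\sup_{|x|\leqslant R}\int_{\mathcal X}\rho^x\exp\Big(\big(\log(1+\rho^x)\big)^\delta\Big)\,d\QQ_x<\infty .
\end{equation}
This is the estimate of \cite[Example 5.4]{GRT}, now uniform in $x$ and with an explicit range of $\delta$.

Indeed, \eqref{e.const} gives $\log\kappa(r)\leqslant C_1(1+r)^{2q^2}$ for some $C_1>0$. Fernique's theorem \cite[Theorem 2.8.5]{Bogachev}, applied to the centered Gaussian element $w$ of $C([0,T];H)$, gives $\PP(w^*(T)>r)\leqslant C_2e^{-\eta r^2}$ for some $C_2,\eta>0$. For large $y$ choose $r$ with $C_1(1+r)^{2q^2}=\frac14\log y$. Then
\[
p(y)\leqslant C_2e^{-\eta r^2}+y^{-1/4}\leqslant C_3\exp\big(-\eta'(\log y)^{1/q^2}\big)
\]
for some $C_3,\eta'>0$. Hence $\exp((\log(1+y))^\delta)\leqslant\Psi(y)$ for all large $y$, and \eqref{e.poly} follows from Corollary~\ref{c.ui}.
\end{ex}

\end{document}
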